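\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ab}{\mathbf{ab}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\To}{\longrightarrow}
\newcommand{\free}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Proper $A^2_n$-polyhedra with at most three ends]
{A short proof of the proper homotopy classification of
$A^2_n$-polyhedra with at most three ends}
\author{Claude}
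\date{Autonomous unpublished manuscript}

\begin{abstract}
Muro proved that locally compact $A^2_n$-polyhedra with at most three ends,
$n\geq3$, are classified up to proper homotopy by the cellular chain complex
and a Steenrod invariant. We give a short proof which uses only the
foundations of proper homotopy theory and linear algebra. The invariant is
defined as the obstruction to mapping the polyhedron to a suitable Moore
space, and this obstruction never has to be computed.
\end{abstract}

\maketitle

\section*{Introduction}

J.~H.~C.~Whitehead \cite{Wh} classified the compact $(n-1)$-connected
polyhedra of dimension at most $n+2$, or $A^2_n$-polyhedra. For $n\geq3$ his
answer amounts to a chain complex together with one cohomology class, which
records the Steenrod square.

For locally compact polyhedra and proper maps, the base point becomes a tree
$T$ with the same ends as the space, and abelian groups become modules over
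an additive category $\ab(T)$, see \cite{BQ}. Homology can now have
projective dimension $2$, and it no longer determines even a Moore space, as
Ayala, Dom\'{\i}nguez, M\'arquez and Quintero discovered in \cite{ADMQ}. In
spite of this, Muro \cite[Theorem 5.3.2]{Mu} extended Whitehead's theorem to
spaces with at most three ends. For $n\geq3$ he constructed a Steenrod
invariant
$$\wp_n(X)\in H^{n+2}(X,\hh_nX\otimes\Z/2)$$
which, together with the proper cellular chain complex $\cc_*X$, classifies
$A^2_n$-polyhedra. The aim of this paper is to give a short proof of that
result. The precise statement is Theorem \ref{main} below.

The difficulty lies in the existence of $\wp_n$. General obstruction theory
\cite{AH,CF} attaches to a chain map $\xi\colon\cc_*X\to\cc_*Y$ an
obstruction $\theta(\xi)$ to its realization, and one needs classes such that
\begin{equation*}\tag{a}
\theta(\xi)=\xi_*\wp_n(X)-\xi^*\wp_n(Y).
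\end{equation*}
The proof in \cite{Mu}, which is the only earlier one known to us, develops
controlled quadratic functors, proper James--Hopf invariants and cup-product
invariants. It then identifies the class of $\theta$ in cohomology of
categories with a Bockstein, and shows that this Bockstein vanishes by
computing with the list of finitely presented modules obtained in
\cite{MuRep}. We use none of these tools.

Instead we define $\wp_n(X)$ as the obstruction to realizing the canonical
chain map from $X$ to a Moore space of $\hh_nX\otimes\Z/2$. Formula (a)
follows formally if these Moore spaces can be chosen so that all chain maps
between them are realizable. To choose them, we split the coefficients into
pieces such that any two pieces $M$, $N$ satisfy
\begin{equation*}\tag{b}
\Hom(M,N)=0\qquad\text{or}\qquad\Ext(M,N)=0,
\end{equation*}
and we take a wedge of Moore spaces of the pieces. In the first case of (b)
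there is nothing to realize, and in the second case the obstruction group is
zero.

Section \ref{prelim} lists the foundational facts that we quote, and
rewrites the coefficients in terms of towers of groups. This language comes
from \cite{EH,ADMQ,ACMQ}, and the passage from towers to modules is a form of
E.~M.~Brown's functor \cite{Br}. Section \ref{obstruction} constructs
$\theta$. It is a special case of Baues's theory \cite[VI]{CF}, as applied in
\cite[Section 2.5]{Mu}, and we include the proofs. Section \ref{steenrod}
deduces the classification from (b), and Section \ref{algebra} proves (b).

Several other ingredients have precedents. The formulation (a) and the
reduction to coefficients of exponent $2$ are Muro's. Our splitting is a
coarse form of his classification \cite{MuRep}, proved here directly. For
finite-dimensional indecomposable representations of a Dynkin quiver, such as
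the three-subspace quiver, (b) is a well-known part of the theory of
\cite{Ga,BGP}. Muro uses the absence of self-extensions, and an alternative
similar to (b) for one module and a quadratic functor, as steps in his
computation \cite[Proposition 6.3.2 and Lemma 6.3.10]{Mu}. What we add is
that (b) holds for all pairs, that it has a short direct proof, and that it
makes the computation of $\theta$ unnecessary.

As in \cite{Mu}, the classification is not claimed for $n=2$ or for four or
more ends.

\section{Proper homotopy invariants and systems of towers}\label{prelim}

In this section we fix notation and collect the background from \cite{BQ}.
Throughout the paper $n\geq3$, and $T$ is a locally compact tree with
$r\leq3$ ends. Maps and homotopies are proper and relative to $T$, and $\vee$
is union along $T$.

For $i\leq r$ choose a strictly decreasing basis
$U^i_1\supset U^i_2\supset\cdots$ of neighbourhoods in $T$ of the $i$th end,
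such that the $U^i_1$ are disjoint and do not cover $T$. Put
$U^i_m=\emptyset$ for $r<i\leq3$. Let $R$ be $\Z$ or $\F$. A \emph{free
controlled $R$-module} $F=R\free{A}_\alpha$ is a free $R$-module $|F|$ with a
basis $A$ and a proper height function $\alpha\colon A\to T$. Write $F^i_m$
for the span of $\alpha^{-1}(U^i_m)$. Properness means that, for each $m$,
almost all of $A$ lies in $F^1_m\oplus F^2_m\oplus F^3_m$. A homomorphism
$\varphi\colon|F|\to|G|$ is \emph{controlled} if for all $i$, $m$ there is an
$l$ with $\varphi F^i_l\subset G^i_m$. For $R=\Z$ this defines the category
$\ab(T)$. An \emph{$\ab(T)$-module} is a contravariant additive functor from
$\ab(T)$ to abelian groups. We identify the objects of $\ab(T)$ with the
projective modules they represent.

The \emph{spherical object} $S^k_\alpha$ is $T$ with a $k$-sphere attached at
$\alpha(a)$ for each $a\in A$. By a \emph{complex} we mean an $(n-1)$-reduced
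$T$-complex. This is a finite-dimensional $CW$-complex $X$ in which $X^n$ is
an $n$-dimensional spherical object and $X^{k+1}$ is the mapping cone of a
map $S^k_\alpha\to X^k$, for some $\alpha$ depending on $k\geq n$. An
\emph{$A^2_n$-polyhedron} is a complex of dimension at most $n+2$, and
$\mathbf{A}^2_n(T)$ is the homotopy category of these. We quote the following
facts, which hold over any tree.

\begin{enumerate}
\item[(F1)] For $k\geq2$, the rule $S^k_\alpha\mapsto\Z\free{A}_\alpha$
identifies the homotopy category of $k$-dimensional spherical objects with
$\ab(T)$. Homotopy classes of maps out of $S^k_\alpha$ and
$(CS^k_\alpha,S^k_\alpha)$ therefore define modules $\Pi_kX$ and
$\Pi_{k+1}(X,Y)$, with the usual exact sequence of a pair. For $k\geq3$ there
is a natural isomorphism
$\Pi_{k+1}S^k_\alpha\cong\Z\free{A}_\alpha\otimes\Z/2$. See
\cite[II.4.15, II.4.20, II.4.21]{BQ}.

\item[(F2)] For a complex $X$ and $k\geq n$, the characteristic map
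$(CS^k_\alpha,S^k_\alpha)\to(X^{k+1},X^k)$ induces an isomorphism on
$\Pi_{k+1}$ and an epimorphism on $\Pi_{k+2}$. Since $n\geq3$, this is a case
of the proper Blakers--Massey theorem \cite[VI.7.3]{BQ}. The cellular chain
complex consists of the objects $\cc_nX=\Pi_nX^n$ and
$\cc_{k+1}X=\Pi_{k+1}(X^{k+1},X^k)$ of $\ab(T)$. Its differential is
$d=j\partial$, where $\partial\colon\cc_{k+1}X\to\Pi_kX^k$ is the attaching
map and $j\colon\Pi_kX^k\to\cc_kX$ is the natural morphism
\cite[VI.5.5]{BQ}.

\item[(F3)] Homotopy extension and cellular approximation hold for
complexes. Each complex has a unique homotopy class of maps to $T$
\cite[IV.6.4]{BQ}. A map of complexes which induces a chain homotopy
equivalence is a homotopy equivalence \cite[VI.6]{BQ}.
\end{enumerate}

The homology modules of $\cc_*X$ are denoted by $\hh_*X$, and
$H^*(X,\mathcal{M})$ is the cohomology of $\Hom(\cc_*X,\mathcal{M})$. It will
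be convenient to replace the coefficient modules by more concrete objects.

\begin{defn}
A \emph{system} $M$ consists of an abelian group $|M|$ and three towers of
abelian groups $M^i=(M^i_1\leftarrow M^i_2\leftarrow\cdots)$, zero for $i>r$,
with homomorphisms $M^i_1\to|M|$. A morphism $M\to N$ consists of a
homomorphism $|M|\to|N|$ and compatible morphisms of pro-groups $M^i\to N^i$,
that is, elements of $\lim_m\colim_l\Hom(M^i_l,N^i_m)$. An
\emph{$\F$-system} is a system of $\F$-vector spaces. A system is
\emph{filtered} if all the maps $M^i_m\to|M|$ are inclusions.
\end{defn}

Like towers of abelian groups, systems form an abelian category. Any morphism
becomes levelwise after passing to subsequences in the towers of its source,
and its kernel and cokernel are then computed levelwise. A morphism $M\to N$
with $N$ filtered is determined by $|M|\to|N|$. Free controlled $R$-modules
are filtered systems, which we call \emph{free}, and the morphisms between
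them are exactly the controlled homomorphisms.

\begin{lem}\label{projective}
Free controlled $R$-modules are projective among systems of $R$-modules.
\end{lem}

\begin{proof}
We have to lift $f\colon F\to N$ along an epimorphism $M\to N$. Replacing $N$
by the levelwise image, we may suppose that the epimorphism is levelwise
surjective, and then that $f$ is levelwise. If a basis element $a$ lies in
$F^i_m$ but not in $F^i_{m+1}$, lift $f(a)\in N^i_m$ to $M^i_m$. If it lies
in no $F^i_1$, lift $f(a)\in|N|$ to $|M|$. These choices define a levelwise
lift of $f$.
\end{proof}

An $\F$-system is \emph{finitely presented (f.~p.)} if it is the cokernel of
a morphism between free $\F$-systems. As usual, projectivity implies that
direct summands of f.~p.\ systems are f.~p. A complex $X$ determines the
f.~p.\ $\F$-system
$$M_X=\Coker[\,d\colon\cc_{n+1}X\otimes\Z/2\To\cc_nX\otimes\Z/2\,].$$
By Lemma \ref{projective} the functor $M\mapsto\Hom(-,M)$ from systems to
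$\ab(T)$-modules is exact, so it takes $M_X$ to $\hh_nX\otimes\Z/2$. For a
system $N$ put $H^*(X,N)=H^*\Hom(\cc_*X,N)$. Yoneda's lemma gives an
identification, natural with respect to chain maps in both variables,
\begin{equation}\label{coefficients}
H^*(X,\hh_nY\otimes\Z/2)=H^*(X,M_Y).
\end{equation}

\section{The obstruction to realizing a chain map}\label{obstruction}

This section contains all the obstruction theory that we need.

\begin{prop}\label{theta}
For complexes $X$, $Y$ and a chain map $\xi\colon\cc_*X\to\cc_*Y$ there is a
class $\theta(\xi)=\theta_{X,Y}(\xi)\in H^{n+2}(X,\hh_nY\otimes\Z/2)$ with
the following properties.
\begin{enumerate}
\item It depends only on the chain homotopy class of $\xi$.
\item $\theta(\zeta\xi)=\zeta_*\theta(\xi)+\xi^*\theta(\zeta)$ for any chain
map $\zeta\colon\cc_*Y\to\cc_*Z$.
\item If $\xi$ is induced by a cellular map then $\theta(\xi)=0$. The
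converse holds if $\dim X\leq n+2$.
\item Every chain complex in $\ab(T)$ concentrated in degrees $n$, $n+1$,
$n+2$ is $\cc_*X$ for some $A^2_n$-polyhedron $X$. Moreover, every element of
$H^{n+2}(X,\hh_nX\otimes\Z/2)$ is $\theta_{X',X}(1)$ for some
$A^2_n$-polyhedron $X'$ with $\cc_*X'=\cc_*X$.
\end{enumerate}
\end{prop}

The coefficients are explained by the following form of Whitehead's exact
sequence.

\begin{lem}\label{sequence}
There is an exact sequence, natural for cellular maps between
$(n+1)$-skeleta,
$$0\To\hh_nX\otimes\Z/2\To\Pi_{n+1}X^{n+1}\stackrel{j}{\To}\cc_{n+1}X
\stackrel{d}{\To}\cc_nX.$$
\end{lem}

\begin{proof}
By (F1) and (F2), the boundary morphism from $\Pi_{n+2}(X^{n+1},X^n)$ to
$\Pi_{n+1}X^n=\cc_nX\otimes\Z/2$ has the same image as $d\otimes\Z/2$. Now
use the exact sequence of the pair $(X^{n+1},X^n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
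We use two standard operations on cellular maps.

\emph{Extension.} If $g\colon X^k\to Y^k$ and
$\xi_{k+1}\colon\cc_{k+1}X\to\cc_{k+1}Y$ satisfy
$g_*\partial=\partial\xi_{k+1}$, then $g$ extends to a map
$X^{k+1}\to Y^{k+1}$ inducing $\xi_{k+1}$. Indeed, $\xi_{k+1}$ is represented
by a map $(CS^k_\alpha,S^k_\alpha)\to(Y^{k+1},Y^k)$. By homotopy extension we
can make it agree on $S^k_\alpha$ with the attaching map followed by $g$, and
then glue.

\emph{Coaction.} Let $\nu\colon X^{n+1}\to X^{n+1}\vee S$ pinch a sphere off
each $(n+1)$-cell. A morphism $\beta\colon\cc_{n+1}X\to\Pi_{n+1}Y^{n+1}$ is a
homotopy class $S\to Y^{n+1}$. It acts on cellular maps
$g\colon X^{n+1}\to Y^{n+1}$ by $g+\beta=(g,\beta)\nu$. Two maps which agree
on $X^n$ differ by some $\beta$, up to homotopy relative to $X^n$
\cite[II.8]{AH}. By Lemma \ref{sequence} and the five lemma,
$\Pi_{n+1}(X^{n+1}\vee S)=\Pi_{n+1}X^{n+1}\oplus\cc_{n+1}X$, and in these
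terms $\nu_*=(1,j)$. Hence
$$(g+\beta)_*=g_*+\beta j\ \text{ on }\Pi_{n+1},\qquad
\cc_{n+1}(g+\beta)=\cc_{n+1}g+j\beta.$$

Now let $\xi$ be a chain map. By (F1) and extension there is a cellular map
$g\colon X^{n+1}\to Y^{n+1}$ inducing $\xi_n$ and $\xi_{n+1}$. Put
$$o(\xi,g)=g_*\partial-\partial\xi_{n+2}\colon
\cc_{n+2}X\To\Pi_{n+1}Y^{n+1}.$$
Its composite with $j$ is $\xi_{n+1}d-d\xi_{n+2}=0$, so it takes values in
$\hh_nY\otimes\Z/2$. It is a cocycle because $\partial d=0$. We define
$\theta(\xi)$ as its class.

We prove (1) and independence of $g$ together. Let $\xi'=\xi+dh+hd$, and let
$g'$ be any choice for $\xi'$. Extension, applied to the relative cylinder of
$X^n$, realizes $h_n$ by a homotopy in $Y^{n+1}$ from $g|X^n$ to $g'|X^n$.
Extend it to a homotopy in $Y^{n+1}$ from $g$ to a map $g''$. Then
$g''_*=g_*$ and $\cc_{n+1}g''=\xi_{n+1}+h_nd$. Thus $g'\simeq g''+\beta$
relative to $X^n$, where $j\beta=dh_{n+1}$. By Lemma \ref{sequence},
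$\beta=\partial h_{n+1}+b$ for some
$b\colon\cc_{n+1}X\to\hh_nY\otimes\Z/2$. Therefore
$$o(\xi',g')-o(\xi,g)=\beta d-\partial h_{n+1}d=bd$$
is a coboundary.

If $f$ is a choice for $\zeta$ then
$o(\zeta\xi,fg)=f_*o(\xi,g)+o(\zeta,f)\xi_{n+2}$, which proves (2).

If a cellular map induces $\xi$, its restriction $g$ has $o(\xi,g)=0$.
Conversely, if $o(\xi,g)=-bd$ is a coboundary then $o(\xi,g+b)=0$, so $g+b$
extends to a map on $X^{n+2}$ inducing $\xi$. This proves (3).

For (4), use (F1) to build $X^{n+1}$ from $d_{n+1}$. Since $\cc_{n+2}$ is
projective, Lemma \ref{sequence} gives
$\partial\colon\cc_{n+2}\to\Pi_{n+1}X^{n+1}$ with $j\partial=d_{n+2}$.
Attaching cells along $\partial$ yields $X$. Given
$c\colon\cc_{n+2}\to\hh_nX\otimes\Z/2$, attaching them along $\partial+c$
instead yields $X'$ with $o(1,1)=c$.
\end{proof}

\section{Moore spaces, the Steenrod invariant and the classification}
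\label{steenrod}

In this section we prove the main theorem. We use the following algebraic
statement, whose proof is postponed to Section \ref{algebra}. From now on
$\Ext$ means $\Ext^1$ in the category of $\F$-systems, and
\eqref{coefficients} is used without mention.

\begin{prop}\label{key}
There is a class of f.~p.\ $\F$-systems, called basic, for which the
following statements hold.
\begin{enumerate}
\item Every f.~p.\ $\F$-system $M$ has a resolution $0\to F\to G\to M\to0$ by
free $\F$-systems.
\item Every f.~p.\ $\F$-system is a finite direct sum of basic ones.
\item If $M$ and $N$ are basic then $\Hom(M,N)=0$ or $\Ext(M,N)=0$. In
particular $\Ext(M,M)=0$.
\end{enumerate}
\end{prop}

Let $M$ be basic, with a resolution $\varphi\colon F\to G$ as in (1). Reading
the entries $0$ and $1$ of $\varphi$ as integers gives a morphism
$\tilde\varphi\colon\tilde F\to\tilde G$ in $\ab(T)$. Consider the chain
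complex
$$\tilde F\xrightarrow{(2,-\tilde\varphi)}\tilde F\oplus\tilde G
\xrightarrow{(\tilde\varphi,2)}\tilde G$$
in degrees $n+2$, $n+1$, $n$ (compare the proof of
\cite[Proposition 4.1.2]{Mu}). It is the mapping cone of the injective
endomorphism $2$ of $\tilde F\to\tilde G$, whose cokernel is $F\to G$. Hence
it is a projective resolution of $M$ in the category of all systems. By
Proposition \ref{theta}\,(4) it is the chain complex of an $A^2_n$-polyhedron
$K$, which we call a \emph{Moore space} of $M$. For any $\F$-system $N$,
\begin{equation}\label{ext}
H^{n+2}(K,N)=\Coker[\Hom(G,N)\to\Hom(F,N)]=\Ext(M,N).
\end{equation}

For each f.~p.\ $\F$-system $M$, fix a decomposition $M=\bigoplus_aM_a$ into
basic systems and a Moore space $K_a$ of each $M_a$, and put
$$K(M)=\bigvee_aK_a.$$
Then $\cc_*K(M)$ is a projective resolution of $M$, and $M_{K(M)}=M$. By the
comparison theorem for resolutions, for any complex $X$ the homotopy classes
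of chain maps $\cc_*X\to\cc_*K(M)$ correspond bijectively to the morphisms
$M_X\to M$.

\begin{defn}
Let $X$ be a complex and let $u_X\colon\cc_*X\to\cc_*K(M_X)$ correspond to
the identity of $M_X$. The \emph{Steenrod invariant} of $X$ is
$$\wp_n(X)=\theta(u_X)\in H^{n+2}(X,\hh_nX\otimes\Z/2).$$
\end{defn}

\begin{thm}\label{inner}
For all complexes $X$, $Y$ and all chain maps $\xi\colon\cc_*X\to\cc_*Y$,
$$\theta(\xi)=\xi_*\wp_n(X)-\xi^*\wp_n(Y).$$
No other family of classes satisfies this formula. In particular $\wp_n$ does
not depend on the choices made.
\end{thm}

\begin{proof}
We first show that $\theta(\kappa)=0$ for every chain map
$\kappa\colon\cc_*K(M)\to\cc_*K(N)$. By \eqref{ext} this class lies in
$\bigoplus_{a,b}\Ext(M_a,N_b)$. Let $i_a$ be the inclusions of the summands
of $\cc_*K(M)$ and $p_b$ the projections onto those of $\cc_*K(N)$. These
chain maps, and all zero chain maps, are induced by cellular maps, since
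complexes retract onto $T$. By Proposition \ref{theta}\,(2) and (3), the
$(a,b)$-component of $\theta(\kappa)$ is therefore
$$(p_b)_*\,i_a^*\,\theta(\kappa)=\theta(p_b\kappa i_a)\in\Ext(M_a,N_b).$$
If this group is non-zero then $\Hom(M_a,N_b)=0$, so $p_b\kappa i_a$ is
null-homotopic and its obstruction vanishes. Thus $\theta(\kappa)=0$.

Given $\xi$, choose $\kappa\colon\cc_*K(M_X)\to\cc_*K(M_Y)$ inducing the same
morphism $M_X\to M_Y$ as $\xi$. Then $u_Y\xi\simeq\kappa u_X$, and
Proposition \ref{theta}\,(1) and (2) give
$$\theta(\xi)+\xi^*\wp_n(Y)=\theta(u_Y\xi)=\theta(\kappa u_X)
=\xi_*\wp_n(X)+u_X^*\theta(\kappa)=\xi_*\wp_n(X).$$

Suppose that $\wp'$ also satisfies the formula. Then $\wp'(K_a)$ lies in
$\Ext(M_a,M_a)=0$. The formula for the inclusions $i_a$ gives
$\wp'(K(M))=0$, and the formula for $u_X$ then gives $\wp'(X)=\theta(u_X)$.
\end{proof}

\begin{rem}
Our cocycle $o(\xi,g)$ is the one used in \cite[Section 2.5]{Mu}, and Muro's
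invariant satisfies the formula above \cite[Theorem 5.2.9]{Mu}. By uniqueness
the two invariants coincide, so the next theorem concerns the same functor as
\cite[Theorem 5.3.2]{Mu}. This comparison plays no part in the proofs.
\end{rem}

\begin{defn}[{\cite[Section 5.3]{Mu}}]
Let $\mathbf{P}^2_n(T)$ be the following category. An object $(\cc_*,\wp)$
consists of a chain complex in $\ab(T)$ which vanishes outside the degrees
$n$, $n+1$, $n+2$, and a class $\wp\in H^{n+2}(\cc_*,H_n\cc_*\otimes\Z/2)$. A
morphism from $(\cc_*,\wp)$ to $(\cc'_*,\wp')$ is a homotopy class of chain
maps $\xi$ with $\xi_*\wp=\xi^*\wp'$.
\end{defn}

\begin{thm}[Muro]\label{main}
Let $T$ have at most three ends and let $n\geq3$. Then
$X\mapsto(\cc_*X,\wp_n(X))$ defines a functor
$\mathbf{A}^2_n(T)\to\mathbf{P}^2_n(T)$ which is full, reflects isomorphisms
and is surjective on objects. Hence it is bijective on isomorphism classes.
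\end{thm}

\begin{proof}
By Theorem \ref{inner} and Proposition \ref{theta}\,(3), a chain map
$\xi\colon\cc_*X\to\cc_*Y$ is induced by a cellular map if and only if
$\xi_*\wp_n(X)=\xi^*\wp_n(Y)$. So the functor is well defined and full. It
reflects isomorphisms by (F3). Given $(\cc_*,\wp)$, Proposition
\ref{theta}\,(4) provides $X$ and $X'$ with chain complex $\cc_*$ and
$\theta_{X',X}(1)=\wp-\wp_n(X)$. Then $\wp_n(X')=\wp$ by Theorem \ref{inner}.
\end{proof}

\section{Linear algebra of finitely presented systems}\label{algebra}

In this section we prove Proposition \ref{key}. All systems are
$\F$-systems.

\begin{defn}
A \emph{germ} is a system $N$ with $|N|=0$ and all $N^i_m$
finite-dimensional. A \emph{triple} is a filtered system with constant
towers, that is, a vector space $|V|$ with subspaces $V^1$, $V^2$, $V^3$. For
a vector space $E$ and $I\subset\{1,2,3\}$, let $E_I$ be the triple on $E$
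whose $i$th subspace is $E$ for $i\in I$ and $0$ otherwise. Let $E_\Delta$ be
the triple on $E\oplus E$ formed by $E\oplus0$, $0\oplus E$ and the diagonal.
A f.~p.\ system is \emph{basic} if it is isomorphic to a free system, a germ,
some $E_I$ with $I\neq\emptyset$, or some $E_\Delta$.
\end{defn}

We need one lemma for each of the three kinds. The first is the familiar
choice of an adapted basis in a space of countable dimension.

\begin{lem}\label{basis}
Let $L$ be a filtered system with $|L|$ countable and $\bigcap_mL^i_m=0$ for
each $i$. If each sum $L^1_m+L^2_m+L^3_m$ is direct and of finite codimension
in $|L|$, then $L$ is free.
\end{lem}

\begin{proof}
Fix $i$. Each non-zero $x\in L^i_1$ lies in a last $L^i_m$, and so has a
leading term in $L^i_m/L^i_{m+1}$. Exhaust $L^i_1$ by finite-dimensional
subspaces $0=D_0\subset D_1\subset\cdots$, with the induced filtrations. The
associated graded spaces satisfy $\gr D_k\subset\gr D_{k+1}$ and
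$\dim\gr D_k=\dim D_k$. Hence a basis of $D_k$ with linearly independent
leading terms extends to such a basis of $D_{k+1}$. In the limit we obtain a
basis of $L^i_1$ with independent leading terms, which therefore contains a
basis of every $L^i_m$.

Give each basis element in $L^i_m\setminus L^i_{m+1}$ a height in
$U^i_m\setminus U^i_{m+1}$. Complete the union of the three bases to a basis
of $|L|$, giving the new elements a height outside all the $U^i_1$. The
height function is proper by the hypothesis on codimensions.
\end{proof}

\begin{lem}\label{germ}
Germs are injective.
\end{lem}

\begin{proof}
If $N$ is a germ and $^*$ denotes the dual vector space, then
$$\Hom(M,N)=\prod_i\lim_m\colim_l\Hom(M^i_l,N^i_m)
=\prod_i\Hom\Bigl(\colim_m(N^i_m)^*,\colim_l(M^i_l)^*\Bigr).$$
This is an exact functor of $M$.
\end{proof}

The third lemma is the classical solution of the three-subspace problem, see
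for example \cite{Ga,BGP}. We give a proof because we need it in infinite
dimension.

\begin{lem}\label{three}
Every triple is a finite direct sum of triples of the forms $E_I$ and
$E_\Delta$.
\end{lem}

\begin{proof}
Given $I$, put $A=\bigcap_{i\in I}V^i$ and $B=\sum_{i\notin I}V^i$, where
$A=|V|$ if $I=\emptyset$. Choose a complement $E$ of $A\cap B$ in $A$, and a
complement $D\supset B$ of $E$ in $|V|$. Then $V$ is the direct sum of $E_I$
and the triple induced on $D$, and the latter satisfies
$$\bigcap_{i\in I}V^i\subset\sum_{i\notin I}V^i.$$
This condition passes to direct summands. After treating the eight subsets
$I$ in turn, we are left with a triple which satisfies all eight conditions.
Those for $I$ with at least two elements say that any two of its subspaces
meet in $0$, and the others say that any two span it. So $|V|=V^1\oplus V^2$
and $V^3$ is the graph of an isomorphism $V^1\cong V^2$. This triple has the
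form $E_\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $M$ be the cokernel of a morphism $\varphi\colon F\to G$ of free systems,
which we may take to be levelwise.

(1) The image of $\varphi$ is the space $\varphi|F|$ filtered by the
subspaces $\varphi F^i_m\subset G^i_m$. It is free by Lemma \ref{basis}.

(2) The subspaces $F_m=\bigoplus_iF^i_m$ and $G_m=\bigoplus_iG^i_m$ have
finite codimension in $|F|$ and $|G|$. Hence the map
$$\textstyle\bigoplus_iM^i_m=G_m/\varphi F_m\To|G|/\varphi|F|=|M|$$
has finite-dimensional kernel and cokernel. In particular the kernels of the
maps $M^i_m\to|M|$ form a germ, which splits off by Lemma \ref{germ}. The
quotient $Q$ is filtered, and the sum maps $\bigoplus_iQ^i_m\to|Q|$ still
have finite-dimensional kernels and cokernels.

These kernels decrease with $m$, so after discarding finitely many levels
they are all equal. Put $V^i=\bigcap_mQ^i_m$. Then a relation
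$x_1+x_2+x_3=0$ with $x_i\in Q^i_1$ forces $x_i\in V^i$ for all $i$. Choose a
complement $L^i_1$ of $V^i$ in $Q^i_1$ and a complement $L_0$ of
$\sum_iQ^i_1$ in $|Q|$, and put $L^i_m=L^i_1\cap Q^i_m$. It follows that
$$|Q|=(V^1+V^2+V^3)\oplus(L_0\oplus L^1_1\oplus L^2_1\oplus L^3_1),
\qquad Q^i_m=V^i\oplus L^i_m.$$
Thus $Q=V\oplus L$, where $L$ is free by Lemma \ref{basis} and $V$ is a
triple spanned by its three subspaces. Lemma \ref{three} decomposes $V$, and
no non-zero $E_\emptyset$ can occur. All these summands of $M$ are f.~p., so
they are basic.

(3) Now let $M$ and $N$ be basic. If $M$ is free or $N$ is a germ then
$\Ext(M,N)=0$, by Lemmas \ref{projective} and \ref{germ}. Otherwise $N$ is
filtered, so a morphism $M\to N$ is determined by its linear map
$f\colon|M|\to|N|$. If $M$ is a germ then $f=0$. If $M$ is a triple and $N$
is free then $f(M^i)\subset\bigcap_mN^i_m=0$, and again $f=0$ because the
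$M^i$ span $|M|$.

There remains the case of two triples. We claim that $\Ext(M,N)=0$ whenever
the natural map
$$\rho\colon\Hom(|M|,|N|)\To\bigoplus_i\Hom(M^i,|N|/N^i)$$
is surjective. Consider an extension of systems $0\to N\to P\to M\to0$. Since
$\lim^1$ vanishes on the constant tower $N^i$, the map $\lim P^i\to M^i$ is
onto, so $P^i\to M^i$ has a section $s_i$. Choose also a section $s$ of
$|P|\to|M|$. Comparing them in $|P|$ gives linear maps
$e_i=s_i-s|_{M^i}\colon M^i\to|N|$. If $\rho$ is surjective, we can alter $s$
so that each $e_i$ takes values in $N^i$. Then $s$ and the $s_i-e_i$ split
the extension, which proves the claim.

Clearly $\rho$ is surjective if its target has at most one non-zero summand.
Assume that $\Hom(M,N)\neq0$. There are four cases.
\begin{itemize}
\item $M=E_I$, $N=E'_J$. Then $I\subset J$, and the target of $\rho$ is zero.
\item $M=E_I$, $N=E'_\Delta$. Any two of the $N^i$ meet in $0$, so $I$ has
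only one element, and at most one summand is non-zero.
\item $M=E_\Delta$, $N=E'_J$. Any two of the $M^i$ span $|M|$, so $J$ has at
least two elements, and at most one summand is non-zero.
\item $M=E_\Delta$, $N=E'_\Delta$. Each summand is $\Hom(E,E')$, and $\rho$
sends $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ to
$(c,\,b,\,a+b+c+d)$.
\end{itemize}
In every case $\rho$ is surjective, so $\Ext(M,N)=0$.
\end{proof}

\end{document}
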